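\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
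\newcommand{\bS}{\mathbf S}
\newcommand{\cV}{\mathcal V_\Sigma}
\newcommand{\cR}{\mathcal R_\Sigma}
\newcommand{\cJ}{\mathcal J}
\newcommand{\FLe}{\mathbf{FL}_e}
\newcommand{\cl}{\operatorname{cl}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt,topsep=4pt}
\allowdisplaybreaks[2]
\begin{document}
\title[The structural extensions of $\FLe$]{Decidability and the finite model property for the structural extensions of $\FLe$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which extensions of the full Lambek calculus with exchange by finitely many simple structural rules have a decidable set of theorems, and which have the finite model property. Both answers are expressed through the variety of commutative additively idempotent semirings defined by the rules. Theoremhood is decidable if and only if this variety has a basis in which no summand repeats a variable, or omits a lexicographic semiring and a sequence of lacunary semirings. For the finite model property, the flat extension of the integers has to be added to this list. In particular, we settle both questions for every inequality in one variable. The extensions by $x\leq1\vee x^2$ and by $x^3\leq x\vee x^2$ are undecidable, while the extension by $x^3\leq1\vee x^2$ is decidable and lacks the finite model property.
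\end{abstract}
\maketitle

\section{Introduction}
A \emph{commutative residuated lattice} is a lattice with a commutative monoid structure $(\cdot,1)$ and an operation $\to$ such that $ab\leq c$ if and only if $a\leq b\to c$. By a \emph{semiring} we mean a commutative additively idempotent semiring with constants $0$ and $1$, ordered by $a\leq b$ if $a+b=b$. The addition of a semiring corresponds to the join of a residuated lattice, where we write it as $\vee$.

For $d\in\N^n$, let $x^d$ be the word $x_1^{d_1}\cdots x_n^{d_n}$. A \emph{simple inequality} has the form
\begin{equation}\label{simple}
 x_1\cdots x_n\leq\sum_{d\in D}x^d,
\end{equation}
where $n\geq1$ and $D\subseteq\N^n$ is finite and nonempty. It is \emph{linear} if $D\subseteq\{0,1\}^n$. For a finite set $\Sigma$ of simple inequalities, let $\cV$ and $\cR$ be the varieties of semirings and of commutative residuated lattices defined by $\Sigma$. We say that $\cV$ has a \emph{linear basis} if it is defined by some set of linear inequalities.

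In residuated lattices, every identity in $\vee,\cdot,1$ with a nontrivial model is equivalent to finitely many simple inequalities. Inequality \eqref{simple} corresponds to the structural rule that infers $\Gamma,\Delta_1,\ldots,\Delta_n\Rightarrow C$ from the sequents $\Gamma,\Delta_1^{d_1},\ldots,\Delta_n^{d_n}\Rightarrow C$, $d\in D$. Theoremhood in the resulting extension of $\FLe$, the full Lambek calculus with exchange, is the equational theory of $\cR$; the additional constant of $\FLe$ can be treated as a variable. The \emph{finite model property} means that $\cR$ is generated by its finite members. We refer to~\cite{GJKO,GJ} for these facts.

Van Alten~\cite{vA} proved that a knotted inequality $x^n\leq x^m$, $n\neq m$, gives the finite embeddability property. Linear inequalities give the finite model property by the methods of Okada and Terui~\cite{OT} and of Galatos and Jipsen~\cite{GJ}. Galatos and St.~John~\cite{GS} found the first varieties $\cR$ with an undecidable equational theory. They showed that the word problem is undecidable when $\Sigma$ consists of \emph{spineless} inequalities. They passed to the equational theory by a deduction theorem, which is available when $\Sigma$ is also \emph{expansive}, that is, yields an inequality $x^n\leq x^{n+c_1}+\cdots+x^{n+c_m}$ with all $c_i>0$. Some further hypothesis is needed, since a spineless inequality can be linear~\cite[Section~9.1]{GS}. The subsequent study~\cite{GGRS} obtains complexity bounds for knotted and related extensions. These results do not decide theoremhood even for $x\leq1+x^2$, $x^3\leq1+x^2$ or $x^3\leq x+x^2$.

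We solve the problem for every finite $\Sigma$. The answer involves the following semirings.
\begin{itemize}[leftmargin=2em]
\item The nonzero elements of $\bL$ are the words $a^ib^j$, $i,j\geq0$. Addition is the maximum for the linear order in which $a^ib^j\leq a^{i'}b^{j'}$ if $j<j'$, or if $j=j'$ and $i\geq i'$. Thus $b$ generates a max-plus semiring and $a$ generates a min-plus semiring.
\item For $h\geq2$, a set $S\subseteq\N$ is \emph{$h$-lacunary} if $hs\leq s'$ whenever $s<s'$ belong to $S$. The semiring $\bS_h$ is obtained from the subsets of $\N$, under union and setwise addition, by identifying all sets that are not $h$-lacunary.
\item The semiring $\bF$ is obtained in the same way from the subsets of $\Z$, by identifying all sets with more than one element.
\end{itemize}
\begin{theorem}\label{main}
For a finite set $\Sigma$ of simple inequalities, the following conditions are equivalent:
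\begin{enumerate}
\item the equational theory of $\cR$ is decidable;
\item $\cV$ has a linear basis, or contains none of $\bL,\bS_2,\bS_3,\ldots$.
\end{enumerate}
Moreover, $\cR$ has the finite model property if and only if $\cV$ has a linear basis, or contains none of $\bF,\bL,\bS_2,\bS_3,\ldots$.
\end{theorem}
The positive part follows the method by which Shao and Yue~\cite{SY} proved that the max-plus variety has only one limit subvariety. They turn any identity that fails in a given semiring into a standard exclusion identity by a substitution~\cite[Theorem~3.1]{SY}, and they derive a normal form for terms from that identity~\cite[Proposition~4.5]{SY}. We carry out the same two steps for the semirings above. Our normal form describes the words below an element as a semilinear set of exponent vectors. For the negative part, we show that any nonlinear summand which cannot be deleted allows a term to reproduce itself. This takes the place of the deduction theorem.

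Section~\ref{prelim} introduces closed sets of exponent vectors. The exclusion identities are obtained in Section~\ref{exclusion}, and the normal form in Sections~\ref{boxes} and~\ref{normal}. Sections~\ref{models} and~\ref{machines} contain the positive and the negative results, which are combined in Section~\ref{classification}. Section~\ref{last} treats the inequalities in one variable and asks whether the criterion is effective.

\section{Preliminaries}\label{prelim}
Vectors are ordered coordinatewise. We write $\be_i$ for the unit vectors, $\one$ for their sum, and $[u,v]$ for the box of integer vectors between $u$ and $v$. A subset of $\N^k$ is \emph{cofinal} if it meets every orthant $m+\N^k$. By an \emph{affine map} we always mean a map
\[
 \sigma:\N^n\to\N^k,\qquad \sigma(u)=m+u_1m_1+\cdots+u_nm_n,\qquad m,m_i\in\N^k.
\]
A set $J\subseteq\N^k$ \emph{admits} the inequality $x^f\leq\sum_{d\in D}x^d$ if $\sigma(D)\subseteq J$ implies $\sigma(f)\in J$ for every affine map $\sigma$. It is \emph{closed} if it admits all members of $\Sigma$. Intersections of closed sets are closed, and so are their inverse images under affine maps. In particular, if $J$ is closed, then so is $J\ominus m=\{u\in\N^k:u+m\in J\}$. The least closed set containing $X$ is denoted by $\cl(X)$.

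Given a family $\cJ$ of subsets of $\N^k$, let $Q(\cJ)$ consist of all intersections of sets $J\ominus m$ with $J\in\cJ$. Its least member containing $X$ is
\begin{equation}\label{gamma}
 \gamma(X)=\{u:\text{for all }J\in\cJ\text{ and }m\in\N^k,\ X+m\subseteq J\text{ implies }u+m\in J\}.
\end{equation}
We have $\gamma(\gamma(X)+\gamma(Y))=\gamma(X+Y)$, and $Q(\cJ)$ is a complete commutative residuated lattice under inclusion, with
\[
 X\vee Y=\gamma(X\cup Y),\quad XY=\gamma(X+Y),\quad X\to Y=\{u:u+X\subseteq Y\},\quad 1=\gamma(\{0\}).
\]
This is the usual phase semantics; see~\cite{OT,GJ}. Taking $0=\gamma(\varnothing)$ makes $Q(\cJ)$ a semiring. The next lemma does not require $\Sigma$ to be finite.

\begin{lemma}\label{closed}
The following statements hold.
\begin{enumerate}
\item If $a_1,\ldots,a_k,b$ are elements of a member of $\cV$ or $\cR$, then $\{m\in\N^k:a^m\leq b\}$ is closed. Hence $x^f\leq\sum_{d\in X}x^d$ holds in both varieties whenever $X$ is finite and $f\in\cl(X)$.
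\item If the members of $\cJ$ are closed, then $Q(\cJ)$ satisfies $\Sigma$.
\item A closed set admits every inequality $x^f\leq\sum_{d\in D}x^d$ that holds in $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), substitute $a^{m_i}$ for $x_i$ in \eqref{simple} and multiply by $a^m$. The second assertion follows by taking $b=\sum_{d\in X}a^d$.

For (ii), evaluate $x_i$ at $X_i\in Q(\cJ)$, and let $Y$ be the value of the right side of \eqref{simple}. If $m_i\in X_i$ for all $i$, then $\sum_id_im_i\in Y$ for every $d\in D$. Since $Y$ is closed, it contains $\sum_im_i$. Thus $X_1\cdots X_n\leq Y$.

For (iii), evaluate the inequality in $Q(\{J\})\in\cV$ at $x_i=\gamma(\{m_i\})$ and multiply by $\gamma(\{m\})$. This gives $\sigma(f)\in\gamma(\sigma(D))$, and the latter set lies in $J$ if $\sigma(D)$ does.
\end{proof}

\begin{lemma}\label{linear}
The variety $\cV$ has a linear basis if and only if $\one\in\cl(D\cap\{0,1\}^n)$ for every inequality \eqref{simple} in $\Sigma$. In this case, deleting the summands with $d\notin\{0,1\}^n$ from the members of $\Sigma$ changes neither $\cV$ nor $\cR$.
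\end{lemma}
\begin{proof}
Under the stated condition, the shortened inequalities hold in both varieties by Lemma~\ref{closed}(i). They are linear and imply $\Sigma$.

Conversely, let $\Sigma'$ be a linear basis. By Lemma~\ref{closed}(iii), the sets $\Sigma$ and $\Sigma'$ have the same closed sets. Put
\[
 X=\cl(D\cap\{0,1\}^n)\cup(\N^n\setminus\{0,1\}^n).
\]
In an instance of a linear inequality, every $\sigma(d)$ lies below $\sigma(\one)$. Hence $X$ admits $\Sigma'$ and is closed. It contains $D$, and therefore contains $\one$.
\end{proof}

\begin{lemma}\label{members}
Let $C\geq1$ be an integer bounding the exponents in $\Sigma$.
\begin{enumerate}
\item $\bS_h\in\cV$ if and only if every $h$-lacunary set is closed.
\item $\bF\in\cV$ if and only if $\one$ lies in the rational affine hull of $D$ for every inequality \eqref{simple} in $\Sigma$.
\item If $\bL\in\cV$ and $g:\N\to\N$ satisfies $g(\tau+1)\geq Cg(\tau)$ for all $\tau$, then the set $\{(\tau,y)\in\N^2:y\geq g(\tau)\}$ is closed.
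\item If $\cV$ contains $\bF$, $\bL$ or some $\bS_h$, then the singletons of $\N$ are closed.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), necessity is Lemma~\ref{closed}(i) with $a_1=\{1\}$. For sufficiency, evaluate \eqref{simple} at subsets of $\N$. If the right side is $h$-lacunary, then it is closed and contains the left side, as in Lemma~\ref{closed}(ii). Otherwise it is greatest in $\bS_h$. The same argument proves sufficiency in (ii). If $\one$ is outside the affine hull of $D$, some integer linear form is constant on $D$ and takes another value at $\one$. Its coefficients, regarded as singletons, refute \eqref{simple} in $\bF$.

For (iii), write $\sigma(\one)=(\tau,y)$ and $\sigma(d)=(\tau_d,y_d)$, and suppose $y_d\geq g(\tau_d)$ for all $d\in D$. Since \eqref{simple} holds in $\bL$, we have $a^yb^\tau\leq a^{y_d}b^{\tau_d}$ for some $d$. If $\tau_d=\tau$, then $y\geq y_d\geq g(\tau)$. Otherwise $\tau_d>\tau$, and $Cy\geq y_d\geq g(\tau_d)\geq Cg(\tau)$.

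For $\bS_h$ and $\bF$, part (iv) follows from (i) and (ii). For $\bL$, evaluation at powers of $a$ and at powers of $b$ shows that $\min\sigma(D)\leq\sigma(\one)\leq\max\sigma(D)$ for every affine map into $\N$.
\end{proof}

\section{The exclusion identities}\label{exclusion}
We use three kinds of inequalities. For $n\geq2$, the first is
\begin{equation}
 x^ny^n\leq\sum_{i=0}^{2n}\sum_{j=0}^{n-1}x^iy^j+\sum_{i=n+1}^{2n}x^iy^n.\tag{L}\label{L}
\end{equation}
For $K\geq2$ and $r\geq1$, put $\bw_0=1$ and $\bw_i=(\bw_{i-1}x_i)^K$. The second is
\begin{equation}
 \bw\leq\bw_0+\bw_1+\cdots+\bw_r,\tag{S}\label{S}
\end{equation}
where $\bw\neq\bw_r$ is a word in $x_1,\ldots,x_r$ that contains $x_r$. The third is
\begin{equation}
 x^iy^j\leq1+xy+\cdots+(xy)^s,\qquad i\neq j.\tag{F}\label{F}
\end{equation}
Inequality \eqref{S} is a normalized form of the spines of~\cite{GS}, and part (ii) below is a version of the characterization of spineless equations given there.

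\begin{theorem}\label{exclude}
The following statements hold.
\begin{enumerate}
\item $\bL\notin\cV$ if and only if $\cV$ satisfies an inequality \eqref{L}.
\item No $\bS_h$ belongs to $\cV$ if and only if $\cV$ satisfies an inequality \eqref{S}.
\item $\bF\notin\cV$ if and only if $\cV$ satisfies an inequality \eqref{F}.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Inequality \eqref{L} fails in $\bL$ at $x=a$, $y=b$. Conversely, let a member of $\Sigma$ fail in $\bL$. The refuting values are nonzero, so they are words in $a,b$. Substitute the same words in $x,y$. We obtain an inequality of $\cV$ with left side $x^iy^j$, in which each summand $x^{i'}y^{j'}$ has $j'<j$, or has $j'=j$ and $i'>i$. Take $n\geq2$ at least as large as all exponents, and multiply by $x^{n-i}y^{n-j}$. Every summand now occurs on the right side of \eqref{L}.

(iii) Inequality \eqref{F} fails in $\bF$ at $x=\{1\}$, $y=\{-1\}$. Conversely, let $\bF\notin\cV$. By Lemma~\ref{members}(ii), for some member of $\Sigma$ there is an integer vector $c$ with $c\cdot d=\beta$ for all $d\in D$ and $c\cdot\one\neq\beta$. Changing signs, we may assume $\beta\geq0$. Substitute $x^{c_l}$ for $x_l$ if $c_l\geq0$, substitute $y^{-c_l}$ otherwise, and multiply by $y^\beta$. The summands become powers of $xy$, and the left side does not.

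(ii) Assign sufficiently rapidly increasing integers to $x_1,\ldots,x_r$, and evaluate words additively. The values of the $\bw_i$ then form an $h$-lacunary set which omits the value of $\bw$. Hence \eqref{S} fails in $\bS_h$.

Conversely, suppose no $\bS_h$ belongs to $\cV$. Multiply each member of $\Sigma$ by a new variable $x_0$, which accounts for the constant part of an affine map. By Lemma~\ref{members}(i), for every $h$ one of the resulting simple inequalities has a \emph{witness}: a vector $\sigma\in\N^{n+1}$ such that $\sigma\cdot D$ is $h$-lacunary and omits $\sigma\cdot\one$. After replacing $\sigma$ by $h\sigma+\be_0$, the values $s_1<\cdots<s_r$ of $\sigma$ on $D$ are positive and satisfy $s_{i+1}\geq(h/2)s_i$. For infinitely many $h$, we obtain the same inequality and the same sets $D_i=\{d\in D:\sigma\cdot d=s_i\}$.

Let $\Gamma$ be the cone of nonnegative rational vectors $\sigma$ for which $\sigma\cdot d$ is constant on every $D_i$, and let $\pi(\sigma)\in\Q^r$ list these constants. The cone $\pi(\Gamma)$ is polyhedral, so it is defined by finitely many inequalities $\varphi\geq0$ with $\varphi$ a nonzero linear form. The witnesses for large $h$ show that the last nonzero coefficient of each $\varphi$ is positive. Hence, for some $K_0$, the cone $\pi(\Gamma)$ contains every nonnegative $v$ with $v_{i+1}\geq K_0v_i$ for all $i$.

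Let $\sigma_1$ be one of the witnesses. For $2\leq j\leq r$, choose $\sigma_j\in\Gamma$ with
\[
 \pi(\sigma_j)=(0,\ldots,0,1,K_0,\ldots,K_0^{r-j}).
\]
Each $v\in\Q^r$ is uniquely of the form $\sum_jc_j(v)\pi(\sigma_j)$. The linear form $c_j$ depends only on $v_1,\ldots,v_j$, and its coefficient of $v_j$ is positive. Put
\[
 \tau(v)=\sum_jc_j(v)\sigma_j,\qquad\lambda(v)=\tau(v)\cdot\one.
\]
Then $\lambda(\be_r)>0$, since $\sigma_r\neq0$. Also, $\lambda$ is not the projection $v\mapsto v_r$, since $\sigma_1$ is a witness.

Choose $K$ so large and so divisible that $\tau(v)\in\N^{n+1}$ whenever $v\in K\N^r$ and $v_{i+1}\geq Kv_i$ for all $i$. This applies to the vector $v^{(j)}=(0,\ldots,0,K,K^2,\ldots)$ of exponents of $x_j$ in $\bw_1,\ldots,\bw_r$. Substitute $\prod_jx_j^{\tau(v^{(j)})_l}$ for the $l$th variable. The summands indexed by $D_i$ become $\bw_i$, and the left side becomes the word $\bw$ in which $x_j$ has exponent $\lambda(v^{(j)})$. It contains $x_r$. It differs from $\bw_r$ because the vectors $v^{(j)}$ span $\Q^r$.
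\end{proof}

\section{Boxes in closed sets}\label{boxes}
In this section and the next, $\cV$ is assumed to satisfy \eqref{L} and \eqref{S}. Let $J\subseteq\N^k$ be closed. By Lemma~\ref{closed}(iii) and \eqref{L}, for $x,y\in\N^k$ we have
\begin{equation}\label{L-rule}
 \left.\begin{aligned}
 t+ix&\in J&&(1\leq i\leq n)\\
 t+ix-jy&\in J&&(|i|\leq n,\ 1\leq j\leq n)
 \end{aligned}\ \right\}\quad\Longrightarrow\quad t\in J.
\end{equation}
Write the exponent vector of $\bw$ as a combination of those of $\bw_1,\ldots,\bw_r$, with rational coefficients $\lambda_1,\ldots,\lambda_r$, and put $\lambda_0=1-\lambda_1-\cdots-\lambda_r$. Then $\lambda_r>0$, and $\lambda_j\neq0$ for some $j<r$. Substituting $1$ for $x_1,\ldots,x_j$, where $j$ is least with this property, we may assume $\lambda_0\neq0$. Inequality \eqref{S} gives
\begin{equation}\label{S-rule}
 p_0,\ldots,p_r\in J\quad\Longrightarrow\quad\lambda_0p_0+\cdots+\lambda_rp_r\in J,
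\end{equation}
provided that $p_i-p_0\in K\N^k$ for all $i$ and $p_{i+1}-p_0\geq K(p_i-p_0)$ for $1\leq i<r$.

Fix a positive multiple $H$ of $K$ such that all $H\lambda_i$ are integers, and put $N=n(n+2)$. Let
\[
 P_R=\{u:[u,u+R\one]\subseteq J\}.
\]
We call $J$ \emph{thick} if $P_R$ is cofinal for every $R$.

\begin{lemma}\label{extend}
Let $u,\rho,d,y\in\N^k$ satisfy $Nd\leq\rho$ and $(n+1)d\leq y$. If $J$ contains the boxes $[u-jy,u-jy+\rho]$ for $0\leq j\leq n$, then it contains $[u-d,u+\rho]$.
\end{lemma}
\begin{proof}
Let $t\in[u-d,u+\rho]$. Put $x_l=d_l$ if $t_l<u_l$, and $x_l=0$ otherwise. Then $t+ix\in[u,u+\rho]$ for $1\leq i\leq N$. With $y'=y-(n+1)x\geq0$, we have
\[
 t+ix-jy'=t+(i+j(n+1))x-jy.
\]
Here $1\leq i+j(n+1)\leq N$ for $|i|\leq n$ and $1\leq j\leq n$. Apply \eqref{L-rule} to $x$ and $y'$.
\end{proof}

The next lemma obtains large sumsets by iterating an affine operation, as in~\cite{KR}.
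\begin{lemma}\label{cubes}
Let $\ell,M\geq1$, and put $c=\lambda_0^2\lambda_r^{\ell-1}$. Let $X$ be finite, with $p\in X\subseteq J\cap(p+H^{\ell+1}\Z^k)$, and suppose $J\cap(p+HM\Z^k)$ is cofinal. Then the set of $b\in p+M\Z^k$ such that
\[
 b+c(d_1+\cdots+d_\ell)\in J\qquad\text{for all }d_1,\ldots,d_\ell\in X-p
\]
is cofinal. The vectors $cd_i$ are integral.
\end{lemma}
\begin{proof}
Say that a finite set $F\subseteq\Z^k$ containing $0$ \emph{occurs} if $b+F\subseteq J$ for a cofinal set of $b\in p+M\Z^k$.

Choose $b_1,\ldots,b_r\in J\cap(p+HM\Z^k)$, each large compared with $X$ and with its predecessors. Apply \eqref{S-rule} to $p',b_1,\ldots,b_r$ for each $p'\in X$. We obtain $b+\lambda_0(X-p)\subseteq J$, where $b=p+\sum_{i\geq1}\lambda_i(b_i-p)\in p+M\Z^k$. Since $\lambda_r>0$, the vector $b$ can be made arbitrarily large. Thus $F_0=\lambda_0(X-p)$ occurs.

Suppose $F\subseteq H\Z^k$ occurs. The corresponding vectors $b$ are cofinal in some residue class modulo $HM$. Choose $b_0,\ldots,b_r$ among them in this class, each large compared with $F$ and with its predecessors. Apply \eqref{S-rule} to $b_0+u,b_1,\ldots,b_{r-1},b_r+v$ for $u,v\in F$. Since $\sum_i\lambda_ib_i\equiv b_0\pmod M$, the set $\lambda_0F+\lambda_rF$ occurs.

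Define $F_{j+1}=\lambda_0F_j+\lambda_rF_j$. Then $F_j\subseteq H^{\ell-j}\Z^k$ for $j\leq\ell$, so $F_\ell$ occurs. By induction, $F_j$ contains both $\lambda_r^jF_0$ and $\lambda_0\lambda_r^{j-1}(F_0+\cdots+F_0)$, with $j$ summands. The case $j=\ell$ is the assertion.
\end{proof}

\begin{lemma}\label{thicken}
Let $d\in\{0,1\}^k$. If $\{u:[u,u+Rd]\subseteq J\}$ is cofinal for $R=N$, then it is cofinal for every $R$.
\end{lemma}
\begin{proof}
Suppose this set $P$ is cofinal for some $R\geq N$. It is closed, and it is cofinal in some residue class modulo $H^{n+1}$. Let $c$ be the constant of Lemma~\ref{cubes} for $\ell=n$. Choose $p,p'\in P$ in this class with $y=c(p-p')\geq(n+1)\one$. That lemma, applied to $P$ with $X=\{p,p'\}$ and $M=1$, gives cofinally many $u$ such that $u-jy\in P$ for $0\leq j\leq n$. By Lemma~\ref{extend}, $[u-d,u+Rd]\subseteq J$. Thus the assertion holds for $R+1$.
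\end{proof}

Put $a=K\lambda_r$, the exponent of $x_r$ in $\bw$. Substituting $1$ for the other variables in \eqref{S} gives $x^a\leq1+x^K$. Hence every closed set $J$ satisfies
\begin{equation}\label{two-point}
 u\in J,\ u+Kz\in J\quad\Longrightarrow\quad u+az\in J\qquad(z\in\N^k).
\end{equation}
A \emph{path} is a finite sequence of vectors in which each step adds a unit vector.

\begin{lemma}\label{paths}
Suppose $a<K$, and put $M=K^n$ and $C=(N+2)M^2$. If $b\leq p$ belong to $P_{R+C}$, then $P_R$ contains a path from $b$ to $p$.
\end{lemma}
\begin{proof}
Put $\alpha_{i,j}=a^i+j(K-a)a^{i-1}$ for $0\leq j\leq i\leq n$. We first observe that a closed set containing $u$ and $u+Mz$ contains all the points $u_{i,j}=u+K^{n-i}\alpha_{i,j}z$. Indeed, $u_{0,0}=u+Mz$. Rule \eqref{two-point} produces $u_{i+1,j}$ from $u$ and $u_{i,j}$, and it produces $u_{i+1,i+1}$ from $u_{i,0}$ and $u_{i,i}$. Since $n\geq2$, the binomial expansion of $(a+(K-a))^n$ gives $0<\alpha_{n,n}<M$.

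We prove the existence of the path, by induction on $\sum_i(p_i-b_i)$, under a weaker hypothesis: $J$ contains $[b,b+\rho]$ and $[p,p+\rho]$, where $\rho\geq R\one$ and $\rho_i\geq R+C$ whenever $b_i\neq p_i$. The case $b=p$ is clear.

Suppose $0<p_i-b_i\leq C$ for some $i$, and put $d=(p_i-b_i)\be_i$. The straight path from $b$ to $b+d$ lies in $P_R$. The induction hypothesis applies to $b+d$, $p$ and $\rho-d$.

Otherwise write $p-b=Mz+d$ with $0\leq d_i<M$. For each $i$, either $z_i=d_i=0$ or $z_i\geq(N+1)M$. The closed set $\{u:[u,u+\rho-d]\subseteq J\}$ contains $b+d$ and $p=b+d+Mz$. It therefore contains the progression $b+d+\alpha_{n,j}z$, $0\leq j\leq n$. The difference of this progression is at least $z\geq(n+1)d$, and $Nd\leq\rho-d$. Lemma~\ref{extend} gives $[q,q+\rho]\subseteq J$ for $q=b+\alpha_{n,n}z$. We have $b\leq q\leq p$ and $q\neq b,p$. Apply the induction hypothesis to $b,q$ and to $q,p$.
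\end{proof}

\begin{lemma}\label{balanced}
Suppose $a<K$ and $J$ is thick. If $0<\delta\leq1$, then $J$ contains all but finitely many $t\in\N^k$ with $\min_it_i\geq\delta\max_it_i$.
\end{lemma}
\begin{proof}
Choose an integer $L\geq4nk/\delta$, put $R=nL$, and fix $b\in P_{R+C}$. Let $T$ be the set of endpoints of paths in $P_R$ starting at $b$. By Lemma~\ref{paths}, $T$ is cofinal. We claim that
\begin{equation}\label{descent}
 p\in T,\quad p_l-b_l\geq1+\frac nL\sum_{i\neq l}(p_i-b_i+R)\quad\Longrightarrow\quad p-\be_l\in T.
\end{equation}
Put $\varphi(u)=b_l+(n/L)\sum_{i\neq l}(u_i-b_i)$, and fix a path in $P_R$ from $b$ to $p$. We show, by induction along the path, that for each of its points $v$ the set $J$ contains
\[
 B(v)=\{u:v_i\leq u_i\leq v_i+R\ (i\neq l),\ \varphi(u)\leq u_l\leq v_l+R\}.
\]
The set $B(b)$ lies in $[b,b+R\one]$. Let $v'=v+\be_i$ be the point following $v$, and let $u\in B(v')\setminus B(v)$. If $u_l\geq v'_l$, then $u\in[v',v'+R\one]\subseteq J$. This is always so when $i=l$.

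Suppose $i\neq l$, so that $u_i=v_i+R+1$, and use downward induction on $u_l$. If $u_l<v_l$, the points $u+j\be_l$, $1\leq j\leq n$, belong to $J$ by this induction. The points $u+j\be_l-j'L\be_i$, where $|j|\leq n$ and $1\leq j'\leq n$, belong to $B(v)$, because $\varphi(u-j'L\be_i)\leq\varphi(u)-n$. Hence \eqref{L-rule} gives $u\in J$.

The hypothesis of \eqref{descent} says that $p_l-1\geq\varphi(p+R\one)$. Therefore $[v-\be_l,v-\be_l+R\one]\subseteq B(v)$ for every point $v$ of the path with $v_l=p_l$. Replacing these points by $v-\be_l$, and deleting a repetition, gives a path in $P_R$ from $b$ to $p-\be_l$. This proves \eqref{descent}.

With finitely many exceptions, a vector $t$ as in the statement satisfies
\[
 t_l-b_l\geq\frac\delta2\max_i(t_i-b_i),\qquad t_l-b_l\geq2n^2k+2\qquad\text{for all }l.
\]
Let $p$ be minimal in $T\cap(t+\N^k)$, and suppose $p\neq t$. Among the indices with $p_l>t_l$, choose one with $p_l-b_l$ greatest. Then $p_i-b_i\leq(2/\delta)(p_l-b_l)$ for every $i$, and so
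\[
 1+\frac nL\sum_{i\neq l}(p_i-b_i+R)\leq1+\frac{p_l-b_l}2+n^2k\leq p_l-b_l.
\]
Now \eqref{descent} contradicts minimality. Hence $t\in T\subseteq J$.
\end{proof}

\begin{proposition}\label{orthant}
Every thick closed set $J\subseteq\N^k$ contains an orthant $m+\N^k$.
\end{proposition}
\begin{proof}
There are three cases.

\medskip\noindent\textbf{Case 1.} $\cV$ satisfies $x^s\leq1+x+\cdots+x^{s-1}$ for some $s\geq1$.
This includes the case $a>K$. If $J$ contains $s$ consecutive points in the direction $\be_l$, it contains the next one. Treating one coordinate at a time gives $b+\N^k\subseteq J$ for every $b\in P_s$.

\medskip\noindent\textbf{Case 2.} $a=K$.
Then $\lambda_0+\cdots+\lambda_{r-1}=0$ and $\lambda_0\neq0$, so there is a greatest $j$ with $1\leq j<r$ and $\lambda_j\neq0$. In \eqref{S}, put $x_j=x$ and $x_r=y$, and substitute $1$ for the other variables. With $s=K^{r-j+1}$ and the nonzero integer $\delta=K\lambda_j$, we obtain
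\begin{equation}\label{translation}
 x^{s+\delta}y^K\leq1+x+\cdots+x^{s-1}+x^sy^K.
\end{equation}
If $\delta>0$, the substitution $y=1$ leads to Case~1. Let $\delta<0$, choose $b\in P_{s+K}$, and let $t\geq b+(s+K)\one$. Suppose $t'=t+|\delta|\be_l\in J$. Write $t'=m+s\be_l+Kz$, where $m\in[b,b+(K-1)\one]$ and $z\in\N^k$. The points $m+i\be_l$, $0\leq i<s$, belong to $J$, so \eqref{translation} gives $t\in J$. By induction, $t\in J$ whenever $J$ meets $t+|\delta|\N^k$. Thickness ensures that it does.

\medskip\noindent\textbf{Case 3.} $a<K$.
Choose $b\in P_a$, put $b'=b+a\one$, and let $t^{(0)}\geq b'+\one$. Given $t^{(j)}\geq b'$, write $t^{(j)}=u+az$ with $u\in[b,b']$ and $z\in\N^k$, and put $t^{(j+1)}=u+Kz$. By \eqref{two-point}, $t^{(j+1)}\in J$ implies $t^{(j)}\in J$. For $\theta=K/a>1$ we have
\[
 t^{(j+1)}-b'\geq\theta(t^{(j)}-b'),\qquad t^{(j+1)}\leq\theta t^{(j)}.
\]
Thus $\theta^j\one\leq t^{(j)}\leq\theta^jt^{(0)}$. Lemma~\ref{balanced} gives $t^{(j)}\in J$ for large $j$, and hence $t^{(0)}\in J$.
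\end{proof}

\section{The normal form of closed sets}\label{normal}
A subset of $\N^k$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. Equivalently, it is definable in Presburger arithmetic~\cite{GiSp}. It is \emph{recognizable} if it is a finite union of products of $k$ sets of the form $i+j\N$, where $i,j\geq0$. A recognizable set $J$ has only finitely many different sets $J\ominus m$.

For the inequality $xy\leq1+x+y$, the first assertion below is the theorem of Eilenberg and Sch\"utzenberger~\cite{ES} that slices are semilinear.
\begin{theorem}\label{semilinear}
If $\cV$ satisfies \eqref{L} and \eqref{S}, then every closed set is semilinear. If it also satisfies \eqref{F}, then every closed set is recognizable.
\end{theorem}
\begin{proof}
We prove both assertions by induction on the dimension $k$, the case $k=0$ being trivial. Call a set \emph{good} if its intersection with some orthant is semilinear, or recognizable when \eqref{F} is assumed. Let $J\subseteq\N^k$ be closed. The complement of an orthant is covered by finitely many hyperplanes $u_i=\text{constant}$, and the sections of $J$ by these hyperplanes are closed subsets of $\N^{k-1}$. It therefore suffices to show that $J$ is good.

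Suppose it is not. A finite union of good sets is good. Hence there are residue classes $Z_1\supseteq Z_2\supseteq\cdots$ in $\Z^k$, with $Z_\nu$ a class modulo $\nu!$, such that no $J\cap Z_\nu$ is good. In particular, the sets
\[
 J_\nu=J\cap Z_\nu\cap(\nu\one+\N^k)
\]
are cofinal. Their rational affine hulls decrease, so they equal a fixed affine space $A$ for all $\nu\geq\nu_0$. Let $W$ be the group of integer vectors parallel to $A$.

Put $\ell=N(k+1)$, and let $c>0$ be the constant of Lemma~\ref{cubes}. We may assume that $H^{\ell+1}$ divides $\nu_0!$. Choose $p_0,\ldots,p_s\in J_{\nu_0}$ with affine hull $A$, where $s\leq k$. The vectors $c(p_i-p_0)$ generate a subgroup of finite index in $W$. Choose $\nu\geq\nu_0$ so that this index divides $M=\nu!$. Next choose $\nu'\geq\nu$ with $HM\mid\nu'!$, and choose $p\in J_{\nu'}$ exceeding every $p_i$ in every coordinate.

The vectors $g_i=c(p-p_i)$ lie in $W$ and have positive coordinates. The group $\Lambda$ that they generate contains $MW$. Consequently, $A\cap Z_\nu$ lies in a single coset $Y$ of $\Lambda$. Apply Lemma~\ref{cubes} with $X=\{p,p_0,\ldots,p_s\}$. It gives cofinally many $b\in Z_\nu$ such that
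\begin{equation}\label{grid}
 b-n_0g_0-\cdots-n_sg_s\in J\qquad(0\leq n_i\leq N).
\end{equation}
Those with $b\geq\nu\one$ belong to $J_\nu$, and hence to $Y$.

The monoid $\Lambda\cap\N^k$ is finitely generated, by Dickson's lemma. Extend $g_0,\ldots,g_s$ to a generating list $g_0,\ldots,g_{s'}$, fix $b_0\in Y\cap\N^k$, and put
\[
 \theta(u)=b_0+u_0g_0+\cdots+u_{s'}g_{s'},\qquad J'=\theta^{-1}(J)\subseteq\N^{s'+1}.
\]
The set $J'$ is closed. Every point of $Y$ above $\theta(B\one)$ is the image of a vector $u\geq B\one$. Thus \eqref{grid} verifies the hypothesis of Lemma~\ref{thicken} for $J'$ and $d=\be_0+\cdots+\be_s$.

Given $R$, choose $B$ so that every sum $\sum_{i\leq s'}n_ig_i$ with $0\leq n_i\leq R$ is an integer combination of $g_0,\ldots,g_s$ with coefficients of absolute value at most $B$. If $[u,u+2Bd]\subseteq J'$, then $[u+Bd,u+Bd+R\one]\subseteq J'$. Lemma~\ref{thicken} therefore shows that $J'$ is thick.

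By Proposition~\ref{orthant}, $J'$ contains an orthant $u+\N^{s'+1}$. Hence $J$ contains $Y\cap(\theta(u)+\N^k)$. For any $m$ above both $\theta(u)$ and $\nu\one$, it follows that
\begin{equation}\label{local}
 J\cap Z_\nu\cap(m+\N^k)=A\cap Z_\nu\cap(m+\N^k).
\end{equation}
This set is semilinear, which contradicts the choice of $Z_\nu$ and proves the first assertion.

Assume also \eqref{F}, and take $v$ in the set \eqref{local}. That set contains $v+M\N g_0$. Apply \eqref{F} at $v$, with $x=M\be_l$ and $y=M(g_0-\be_l)$. We obtain
\[
 v+jMg_0+(i-j)M\be_l\in J_\nu\subseteq A.
\]
Since $i\neq j$, the vector $\be_l$ is parallel to $A$. This holds for every $l$, so $A=\Q^k$. The set \eqref{local} is then recognizable, again a contradiction.
\end{proof}

\section{Decidability and finite models}\label{models}
The following construction is that of~\cite{OT,GJ}. We give the proof in the form needed here.

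Suppose an inequality $\bs\leq\bt$ between residuated lattice terms fails in a member of $\cR$. Index the coordinates of $\N^k$ by the subterms $\bu$ of $\bs$ and $\bt$. Let $a_\bu$ be the value of $\bu$ under a refuting assignment, and let $|\bu|$ be its number of symbols. The \emph{weight} of a pair $(m,\bv)$ is $|\bv|+\sum_\bu m_\bu|\bu|$. For $|\bs|+|\bt|\leq W\leq\infty$, put
\[
 J_\bv=\{m\in\N^k:a^m\leq a_\bv\text{, or the weight of }(m,\bv)\text{ exceeds }W\},
\]
and let $\cJ$ be the family of these sets.

\begin{lemma}\label{countermodel}
The inequality $\bs\leq\bt$ fails in $Q(\cJ)$ under the assignment $x\mapsto\gamma(\{\be_x\})$. If $W=\infty$, or if all members of $\Sigma$ are linear, then the sets $J_\bv$ are closed.
\end{lemma}
\begin{proof}
We have $\be_x\in J_x$ for each variable $x$. If $1$ is a subterm, then $0\in J_1$, and $m\in J_\bv$ implies $m+\be_1\in J_\bv$. For a compound subterm $\bu$, we have the following inclusions and implications.
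\begin{itemize}[leftmargin=2em]
\item For $\bu=\bu'\bu''$: $J_{\bu'}+J_{\bu''}\subseteq J_\bu$, and $m+\be_{\bu'}+\be_{\bu''}\in J_\bv$ implies $m+\be_\bu\in J_\bv$.
\item For $\bu=\bu'\vee\bu''$: $J_{\bu'}\cup J_{\bu''}\subseteq J_\bu$, and $m+\be_\bu\in J_\bv$ if both $m+\be_{\bu'}$ and $m+\be_{\bu''}$ lie in $J_\bv$.
\item For $\bu=\bu'\wedge\bu''$: $J_{\bu'}\cap J_{\bu''}\subseteq J_\bu$, and $m+\be_\bu\in J_\bv$ if one of $m+\be_{\bu'}$, $m+\be_{\bu''}$ lies in $J_\bv$.
\item For $\bu=\bu'\to\bu''$: $J_{\bu''}\ominus\be_{\bu'}\subseteq J_\bu$, and $m+m'+\be_\bu\in J_\bv$ if $m'\in J_{\bu'}$ and $m+\be_{\bu''}\in J_\bv$.
\end{itemize}
Indeed, each of these is valid for the relation $a^m\leq a_\bv$, and no premise has greater weight than its conclusion.

Let $\overline\bu$ be the value of $\bu$ in $Q(\cJ)$. By \eqref{gamma} and the list above, induction on $\bu$ gives
\[
 \be_\bu\in\overline\bu\subseteq J_\bu.
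\]
For example, let $\bu=\bu'\to\bu''$. If $m\in\overline\bu$, then $m+\be_{\bu'}\in\overline{\bu''}\subseteq J_{\bu''}$, so $m\in J_\bu$. If $m'\in\overline{\bu'}\subseteq J_{\bu'}$, then $m'+\be_\bu\in\gamma(\{\be_{\bu''}\})\subseteq\overline{\bu''}$, so $\be_\bu\in\overline\bu$. Since $\be_\bs\notin J_\bt$, we conclude that $\overline\bs\nsubseteq\overline\bt$.

For $W=\infty$, the last assertion is Lemma~\ref{closed}(i). For linear $\Sigma$, it follows from the same lemma and the inequality $\sigma(d)\leq\sigma(\one)$.
\end{proof}

\begin{proposition}\label{positive}
If $\cV$ has a linear basis, or if all closed sets are recognizable, then $\cR$ has the finite model property. If all closed sets are semilinear, then the equational theory of $\cR$ is decidable.
\end{proposition}
\begin{proof}
In the first case, Lemma~\ref{linear} allows us to assume that $\Sigma$ is linear. Take $W$ finite, so that the sets $J_\bv$ are cofinite. In the second case, take $W=\infty$. In both cases there are only finitely many sets $J_\bv\ominus m$. Thus $Q(\cJ)$ is finite. It belongs to $\cR$ and refutes $\bs\leq\bt$, by Lemmas~\ref{closed} and~\ref{countermodel}.

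For the last assertion, we enumerate semilinear certificates, as Leroux~\cite{Le} does for vector addition systems. Given $\bs\leq\bt$, run through all finite families $\cJ$ of subsets of $\N^k$ defined by Presburger formulas. Closedness of their members is a Presburger sentence. By \eqref{gamma}, the values of $\bs$ and $\bt$ under $x\mapsto\gamma(\{\be_x\})$ are effectively definable. We can therefore test whether $\cJ$ consists of closed sets and refutes the inequality. By Lemmas~\ref{closed} and~\ref{countermodel}, some family passes the test exactly when the inequality fails in $\cR$. The valid inequalities are also recursively enumerable, since $\cR$ is finitely based.
\end{proof}

\section{Counter machines and nonlinear summands}\label{machines}
A \emph{machine} has finitely many states, $s$ counters, and finitely many instructions $(q,Z,u,v,q')$. Here $q,q'$ are states, $Z$ is a set of counters, and $u,v\in\N^s$, with $u$ vanishing on $Z$. The instruction sends the configuration $(q,m+u)$ to $(q',m+v)$ for every $m\in\N^s$ that vanishes on $Z$. A \emph{closed invariant} is a family of closed sets $I_q\subseteq\N^s$ such that the instructions preserve the set of configurations $(q,m)$ with $m\in I_q$. It \emph{separates} $\alpha$ from $\omega$ if this set contains $\alpha$ and omits $\omega$.

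Introduce a variable for each state, variables $c_1,\ldots,c_s$, and a variable $z_Z$ for each set $Z$ of counters. Put $[q,m]=qc^m$ and $\bz=\bigvee_Zz_Z$. As in~\cite{LMSS,GS}, zero tests are expressed by joins. Consider the relations
\begin{equation}\label{relations}
 q'c^v\leq qc^u\vee z_Z\quad\text{for each instruction},\qquad z_Zc_j\leq z_Z\quad(j\notin Z).
\end{equation}
Let $\vartheta$ be the meet of $1$ and the terms $\bu\to\bv$, where $\bu\leq\bv$ runs through \eqref{relations}.

\begin{lemma}\label{sound}
If $\omega$ is reachable from $\alpha$, then there is $j$ such that all commutative residuated lattices satisfy
\begin{equation}\label{run}
 \vartheta^j[\omega]\leq[\alpha]\vee\bz.
\end{equation}
\end{lemma}
\begin{proof}
If $m$ vanishes on $Z$, then $\vartheta q'c^{m+v}\leq qc^{m+u}\vee z_Zc^m$, and $\vartheta^iz_Zc^m\leq z_Z$ for $i=\sum_lm_l$. Since $\vartheta\leq1$, the assertion follows by induction on the length of the run.
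\end{proof}

The exponent $j$ in \eqref{run} is not known in advance. The next proposition removes it.
\begin{proposition}\label{reproduce}
Suppose $\cV$ has no linear basis and the singletons of $\N$ are closed. From a machine and configurations $\alpha,\omega$, one can compute an inequality $\eta(\alpha,\omega)$ with the following properties:
\begin{enumerate}
\item in a member of $\cR$, it holds under every assignment that satisfies \eqref{run} for some $j$;
\item it fails in $\cR$ if a closed invariant separates $\alpha$ from $\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{linear}, some inequality \eqref{simple} in $\Sigma$ has $\one\notin\cl(D\cap\{0,1\}^n)$, whereas $\one\in\cl(D)$. Add the remaining members of $D$ one at a time. We obtain a finite set $F$ and a vector $p\notin\{0,1\}^n$ such that
\[
 \one\notin\cl(F),\qquad\one\in\cl(F\cup\{p\}).
\]
These data depend only on $\Sigma$. After renumbering, $p_1\geq2$. Put $\by=x_2\cdots x_n$ and $\bv=x^{p-2\be_1}$. By Lemma~\ref{closed}(i), the variety $\cR$ satisfies
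\begin{equation}\label{copy}
 x_1\by\leq x_1^2\bv\vee\bigvee_{d\in F}x^d,
\end{equation}
where the last join is omitted if $F$ is empty. Take the $x_i$ distinct from the variables of the machine, and let $g,g'$ be two further variables. Define
\begin{align*}
 \xi&=x_1\wedge\bigl(g\bv\to(g\by\vartheta\vee g')\bigr)\wedge\bigl(g\by\to([\omega]\vee g'x_1)\bigr),\\
 \bt&=[\alpha]\vee\bz\vee g'x_1\vee\bigvee_{d\in F}gx^d.
\end{align*}
Let $\eta(\alpha,\omega)$ be the inequality $g\xi\by\leq\bt$.

(i) Substitute $\xi$ for $x_1$ in \eqref{copy}, and use $\xi\leq x_1$. Then apply the first implication in $\xi$ to one of the two copies of $\xi$. This gives
\[
 g\xi\by\leq\xi(\xi g\bv)\vee\bt\leq\xi(g\by\vartheta\vee g')\vee\bt\leq g\xi\by\vartheta\vee\bt.
\]
Since $\vartheta\leq1$, iteration yields $g\xi\by\leq g\xi\by\vartheta^j\vee\bt$ for every $j$. The second implication in $\xi$ gives $g\xi\by\leq[\omega]\vee g'x_1$. Hence $g\xi\by\leq\vartheta^j[\omega]\vee\bt$, and \eqref{run} completes the proof of (i).

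(ii) Let $(I_q)$ be a separating invariant, and identify words with their exponent vectors. Let $J$ consist of the words
\[
 qc^m\ \ (m\in I_q),\qquad z_Zc^m\ \ (m\text{ vanishes on }Z),\qquad gx^m\ \ (m\in\cl(F)),\qquad g'x_1.
\]
Call the states, the $z_Z$, and $g,g'$ \emph{control variables}. Each word of $J$ has exactly one occurrence of a control variable. For a fixed control variable, the set of its cofactors in $J$ is closed, because the singletons of $\N$ are closed.

We show that $J$ is closed. Consider a member of $\Sigma$ and an affine map $\sigma$, given by $m,m_1,m_2,\ldots$, such that all its summands are mapped into $J$. Since $\{1\}$ is closed, $\sigma(\one)=m+m_1+m_2+\cdots$ has exactly one occurrence of a control variable. No other control variable occurs in $m$ or in any $m_i$. Hence all the images of the summands have this same control variable. Closedness of its set of cofactors gives $\sigma(\one)\in J$.

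Thus $Q(\{J\})\in\cR$. Assign $\gamma(\{\be_x\})$ to each variable $x$. By \eqref{gamma}, an inequality $\bu\leq\bu_1\vee\cdots\vee\bu_l$ between words holds under this assignment exactly when
\[
 \bw\bu_1,\ldots,\bw\bu_l\in J\quad\Longrightarrow\quad\bw\bu\in J\qquad\text{for every word }\bw.
\]
If $\bw z_Z\in J$, then $\bw=c^m$ with $m$ vanishing on $Z$. Invariance therefore gives the relations \eqref{relations}, and $\vartheta$ has value $1$.

The inequalities
\[
 x_1g\bv\leq g\by\vee g',\qquad x_1g\by\leq[\omega]\vee g'x_1
\]
hold vacuously. For the first, $\bw g'\in J$ forces $\bw=x_1$, and $gx_1\by\notin J$ because $\one\notin\cl(F)$. For the second, $\bw g'x_1\in J$ forces $\bw=1$, and $[\omega]\notin J$. Hence $\xi$ has the same value as $x_1$.

All joinands of $\bt$ are words of $J$, so the value of $\bt$ is contained in $J$. The value of $g\xi\by$ contains $gx_1\by\notin J$. Thus $\eta(\alpha,\omega)$ fails.
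\end{proof}

It remains to supply the machines. In the descriptions below, a \emph{loop} is an instruction that keeps the state and tests nothing. An instruction can be applied only if the counters remain nonnegative. The use of lacunary codes in the next lemma comes from~\cite{GS}. Invariants of the kind used for $\bL$ are related to the convex invariants of~\cite{Mo}.

\begin{lemma}\label{undecidable}
Suppose $\cV$ contains $\bL$ or some $\bS_h$. There are a machine, a nonrecursive set $U\subseteq\N$, and configurations $\alpha_e,\omega_e$ computable from $e$, such that $\omega_e$ is reachable from $\alpha_e$ for $e\in U$, and a closed invariant separates $\alpha_e$ from $\omega_e$ for $e\notin U$.
\end{lemma}
\begin{proof}
\textbf{Case 1.} $\bS_h\in\cV$.
By Minsky's theorem~\cite{Mi}, there is a deterministic two-counter program for which the set $U$ of $e$ such that it halts from $(e,0)$ is nonrecursive. At each step it either increments a counter, or tests a counter and decrements it if it is positive.

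Fix $P\geq3h$ coprime to $6$. Code the counter values $i,j$ at time $\tau$ by $2^i3^jP^\tau$. Each code is at least $h$ times the preceding one. For the run from $(e,0)$, the set $S_q$ of codes at which the state is $q$ is therefore $h$-lacunary.

Let $q$ be a nonhalting state, and let $\pi\in\{2,3\}$ be the prime of the counter used at $q$. For a code $\pi v+\rho$, where $0\leq\rho<\pi$, the next state $q_\rho$ depends only on $q,\rho$. The next code is $Pv$ after a decrement, $P(\pi v+\rho)$ after a zero test, and $P\pi(\pi v+\rho)$ after an increment. Write it as $a_\rho v+b_\rho$. Our machine has counters $u,v$ and the following states.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{0.52\textwidth} l}
state&instructions&invariant\\\hline
$q$&loop $(u-\pi,v+1)$; or subtract $\rho$ from $u$ and go to $(q,\rho)$&$u+\pi v\in S_q$\\
$(q,\rho)$&if $u=0$, add $b_\rho$ to $u$ and go to $(q,\rho)'$&$u+\pi v+\rho\in S_q$\\
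$(q,\rho)'$&loop $(u+a_\rho,v-1)$; if $v=0$, go to $q_\rho$&$u+a_\rho v\in S_{q_\rho}$\\
halt&loop $(u-1,v)$&$\varnothing$
\end{tabular}
\end{center}
Let $\alpha_e$ have the initial state and counters $(2^e,0)$, and let $\omega_e$ have the halting state and counters $(0,0)$. The machine can follow the run of the program, so it reaches $\omega_e$ if $e\in U$. If $e\notin U$, then $S_{\mathrm{halt}}=\varnothing$, and the instructions preserve the last column. Its sets are inverse images of $h$-lacunary sets under affine maps. They are closed by Lemma~\ref{members}(i).

\medskip\noindent\textbf{Case 2.} $\bL\in\cV$.
By Matiyasevich's theorem~\cite{Ma}, there is an integer polynomial $p(z_0,\ldots,z_l)$ such that the set $U$ of $e$ for which $p(e,z)=0$ has a solution $z\in\N^l$ is nonrecursive. Let $\mu(z_0,\ldots,z_l)$ be the column of all monomials of degree at most $2\deg p$. Increasing $z_i$ by one multiplies this column by a matrix $U_i$ over $\N$, with $U_i\geq I$ entrywise.

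Let $C$ be as in Lemma~\ref{members}. Choose an integer $B\geq2C$ that bounds the column sums of all $CU_i$, $1\leq i\leq l$. We normalize these matrices as in~\cite{Tu}. Border $CU_i$ by a zero column and then by a last row, to obtain a square matrix $M_i$ with all column sums equal to $B$. Then $M_i\geq CI$.

Let $y^e$ be the column $\mu(e,0,\ldots,0)$ followed by $0$, and let $G(\tau)$ be the set of its images under products of $\tau$ matrices $M_i$. If $M_i$ is used $z_i$ times, the image begins with $C^\tau\mu(e,z)$, and its coordinate sum is $B^\tau$ times that of $y^e$. Regard $p^2$ as a linear form in the monomials, and add a sufficiently large multiple of the coordinate sum. We obtain a linear form $\ell$ with coefficients in $\N$ whose value at this image is
\begin{equation}\label{threshold}
 n_eB^\tau+C^\tau p(e,z)^2,
\end{equation}
where the positive integer $n_e$ is computable from $e$.

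For each linear form $\psi$ with coefficients in $\N$, put $g_\psi(\tau)=\min\psi(G(\tau))$. Also put $g(\tau)=n_eB^\tau+1$. Since $M_i\geq CI$ and $B\geq2C$, these functions satisfy the growth condition of Lemma~\ref{members}(iii). The machine has counters $\tau,o,o'$ and two vectors $y,y'$ of counters. In the table, $j$ ranges over the coordinates of $y$, and the conditions involving $\psi$ are imposed for every $\psi$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{0.52\textwidth} l}
state&instructions&invariant\\\hline
$q_0$&loops $(y+\be_j,y'-\be_j)$; if $y'=0$, either go to $r_1$, or increment $\tau$ and go to some $q_i$, $i\geq1$&$\psi(y+y')\geq g_\psi(\tau)$\\
$q_i$&loops $(y-\be_j,y'+M_i\be_j)$; if $y=0$, go to $q_0$&$\psi(M_iy+y')\geq g_\psi(\tau)$\\
$r_1$&loops $(y-\be_j,o+\ell(\be_j))$; if $y=0$, go to $r_2$&$\ell(y)+o\geq g(\tau)$\\
$r_2$&loop $(o+1,o'-1)$; if $o'=0$, decrement $\tau$ and go to $r_3$&$o+o'\geq g(\tau)$\\
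$r_3$&loop $(o-B,o'+1)$; if $o=0$, go to $r_2$&$o+Bo'\geq g(\tau+1)$
\end{tabular}
\end{center}
Let $\alpha_e$ have state $q_0$ and $y=y^e$, and let $\omega_e$ have state $r_2$ and $o=n_e$; all other counters are zero. If $e\in U$, then \eqref{threshold} shows that the machine can reach $r_2$ with $o=n_eB^\tau$. After $\tau$ divisions by $B$ it reaches $\omega_e$.

Let $e\notin U$. The loops preserve the left sides of the conditions in the last column. The passage from $q_0$ to $q_i$ preserves the conditions because $g_{\psi\circ M_i}(\tau)\geq g_\psi(\tau+1)$. The passage from $q_0$ to $r_1$ does so because $g_\ell\geq g$, by \eqref{threshold}. For the passage from $r_3$ to $r_2$, the inequality $Bo'\geq n_eB^{\tau+1}+1$ implies $o'\geq n_eB^\tau+1$. The other three passages are immediate from their zero tests. The sets are closed by Lemma~\ref{members}(iii). They contain $\alpha_e$, and they omit $\omega_e$ because $g(0)=n_e+1$.
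\end{proof}

\begin{lemma}\label{no-finite}
Suppose $\bF\in\cV$. There are a machine and configurations $\alpha,\omega$, separated by a closed invariant, such that every assignment in a finite commutative residuated lattice satisfies \eqref{run} for some $j$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{members}(ii), write $\one$ as a rational affine combination of $D$ for each member of $\Sigma$. Choose a prime $\pi$ that divides none of the denominators. For every integer linear form $\psi$, the sets defined by $\psi=0$ and by $\psi\equiv0\pmod\pi$ are then closed. Take counters $u,v,u',v'$ and the following states.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{0.55\textwidth} l}
state&instructions&invariant\\\hline
$q_0$&loops $(u+1,v+1)$, $(u+1,u'-1)$, $(v+1,v'-1)$; if $u'=v'=0$, go to $q_1$ or $q_2$&$u+u'=v+v'$\\
$q_1$&loops $(u-\pi,u'+1)$, $(v-\pi,v'+1)$; if $u=v=0$, go to $q_0$&$u+\pi u'=v+\pi v'$\\
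$q_2$&loops $(u-1,v-1)$, $(u-\pi,v)$&$u\equiv v\pmod\pi$
\end{tabular}
\end{center}
The last column separates $\alpha=(q_0;0,0,0,0)$ from $\omega=(q_2;1,0,0,0)$.

In a finite algebra, the value $c$ of the variable for the counter $u$ satisfies $c^{T+M}=c^T$ for some $T,M\geq1$. Write $M=\pi^iM'$ with $\pi\nmid M'$, and choose $l\geq1$ with $lM'\equiv1\pmod\pi$. Put
\[
 \beta=(q_0;\pi^iT,\pi^iT,0,0),\qquad\beta'=(q_0;\pi^iT+lM,\pi^iT,0,0).
\]
The words $[\beta]$ and $[\beta']$ have the same value, and $\beta$ is reachable from $\alpha$. From $\beta'$, a sequence of $i$ divisions by $\pi$ leads to $(q_0;T+lM',T,0,0)$, and the loops at $q_2$ then lead to $\omega$. Apply Lemma~\ref{sound} to these two runs and combine the resulting inequalities.
\end{proof}

\section{The classification}\label{classification}
\begin{proof}[Proof of Theorem~\ref{main}]
A finitely based variety with the finite model property has a decidable equational theory. If $\cV$ has a linear basis, Proposition~\ref{positive} therefore gives both properties. If $\cV$ omits $\bL$ and all $\bS_h$, then the closed sets are semilinear by Theorems~\ref{exclude} and~\ref{semilinear}. They are recognizable if $\bF$ is omitted as well. Proposition~\ref{positive} gives decidability in the first situation and the finite model property in the second.

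Now suppose $\cV$ has no linear basis and contains one of the listed semirings. By Lemma~\ref{members}(iv), Proposition~\ref{reproduce} applies. If $\cV$ contains $\bL$ or some $\bS_h$, then Lemmas~\ref{sound} and~\ref{undecidable} give
\[
 \cR\models\eta(\alpha_e,\omega_e)\quad\Longleftrightarrow\quad e\in U.
\]
Hence the equational theory is undecidable, and the finite model property fails. If $\bF\in\cV$, take $\alpha,\omega$ from Lemma~\ref{no-finite}. Then $\eta(\alpha,\omega)$ holds in every finite member of $\cR$ and fails in $\cR$.
\end{proof}

\section{Inequalities in one variable and the remaining problem}\label{last}
Let $n\geq1$, and let $P\subseteq\N$ be a finite nonempty set with $n\notin P$. The inequality
\begin{equation}\label{one-variable}
 x^n\leq\sum_{p\in P}x^p
\end{equation}
is equivalent to the simple inequality $x_1\cdots x_n\leq\sum_{p\in P}(x_1+\cdots+x_n)^p$. One implication follows by substituting a sum for $x$, and the other by identifying the variables.

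\begin{corollary}\label{single}
The commutative residuated lattices satisfying \eqref{one-variable} have a decidable equational theory if and only if $|P|=1$, or $P=\{0,m\}$ with $0<m<n$. They have the finite model property if and only if $|P|=1$ or $P=\{0,1\}$.
\end{corollary}
\begin{proof}
If $P\subseteq\{0,1\}$, the simple inequality is linear. Suppose $\max P\geq2$. An affine map that sends all its summands into $\{0,1\}^n$ is constant, so every subset of $\{0,1\}^n$ is closed. Since $n\notin P$, Lemma~\ref{linear} shows that there is no linear basis.

If $|P|=1$, then \eqref{one-variable} fails in $\bF$ and in $\bS_h$ at $x=\{1\}$, and it fails in $\bL$ at $x=a$ or $x=b$.

Let $P=\{0,m\}$ with $m>0$. The inequality holds in $\bF$, since its right side is greatest unless $x$ is $\varnothing$ or $\{0\}$. It fails in $\bS_h$ at $x=\{1\}$. Since $\bL$ is a chain and $b>1$, it holds in $\bL$ exactly when $n<m$.

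In the remaining case, $P$ contains integers $p'>p>0$. Take $h>p'/p$. An affine map into $\N$ with a nonzero coefficient $m_i$ takes the values $m+pm_i$ and $m+p'm_i$ on two of the summands, and these do not lie in an $h$-lacunary set. Thus $\bS_h\in\cV$, by Lemma~\ref{members}(i). Theorem~\ref{main} now gives all the assertions.
\end{proof}
The case $|P|=1$ is due to van Alten~\cite{vA}. Theorem~\ref{main} also applies directly to the inequality $xy\leq x^2+y^2$, which is identity (B) of~\cite{SY}. It holds in $\bL$ and has no linear summand, so the corresponding extension of $\FLe$ is undecidable.

The conditions on the excluded semirings can be checked from $\Sigma$. Membership of $\bF$ is a question of linear algebra, and membership of $\bL$ is a Presburger sentence. By Lemma~\ref{members}(i), membership of some $\bS_h$ is a sentence about the ordered field of real numbers; for a fixed integer $h$, a real counterexample gives a rational one, and then an integral one by scaling. By Lemmas~\ref{closed} and~\ref{linear}, the existence of a linear basis amounts to the validity in $\cV$ of finitely many explicit inequalities. Hence the sets $\Sigma$ with either property of Theorem~\ref{main} can be recursively enumerated. We do not know whether they can be recognized.
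\begin{problem}
Is it decidable, given a finite set $\Sigma$ of simple inequalities, whether $\cV$ has a linear basis?
\end{problem}
By Theorem~\ref{main}, a positive answer would give algorithms that determine from $\Sigma$ whether $\cR$ has a decidable equational theory and whether it has the finite model property.

\begin{thebibliography}{99}
\bibitem{vA} C.~J. van Alten, The finite model property for knotted extensions of propositional linear logic, \emph{J. Symbolic Logic} 70 (2005), 84--98.
\bibitem{ES} S. Eilenberg and M.~P. Sch\"utzenberger, Rational sets in commutative monoids, \emph{J. Algebra} 13 (1969), 173--191.
\bibitem{GGRS} N. Galatos, V. Greati, R. Ramanayake and G. St.~John, Complexities of well-quasi-ordered substructural logics, arXiv:2504.21674.
\bibitem{GJ} N. Galatos and P. Jipsen, Residuated frames with applications to decidability, \emph{Trans. Amer. Math. Soc.} 365 (2013), 1219--1249.
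\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski and H. Ono, \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}, Elsevier, 2007.
\bibitem{GS} N. Galatos and G. St.~John, Most simple extensions of $\FLe$ are undecidable, \emph{J. Symbolic Logic} 87 (2022), no.~3; arXiv:2005.00645.
\bibitem{GiSp} S. Ginsburg and E.~H. Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.
\bibitem{KR} D.~A. Klarner and R. Rado, Arithmetic properties of certain recursively defined sets, \emph{Pacific J. Math.} 53 (1974), 445--463.
\bibitem{Le} J. Leroux, The general vector addition system reachability problem by Presburger inductive invariants, \emph{Log. Methods Comput. Sci.} 6 (2010), no.~3.
\bibitem{LMSS} P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar, Decision problems for propositional linear logic, \emph{Ann. Pure Appl. Logic} 56 (1992), 239--311.
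\bibitem{Ma} Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{Mi} M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.
\bibitem{Mo} D. Monniaux, On the decidability of the existence of polyhedral invariants in transition systems, \emph{Acta Inform.} 56 (2019), 385--389.
\bibitem{OT} M. Okada and K. Terui, The finite model property for various fragments of intuitionistic linear logic, \emph{J. Symbolic Logic} 64 (1999), 790--802.
\bibitem{SY} X. Shao and M. Yue, The unique limit subvariety of the max-plus variety and finite basis properties, arXiv:2609.25843.
\bibitem{Tu} P. Turakainen, Generalized automata and stochastic languages, \emph{Proc. Amer. Math. Soc.} 21 (1969), 303--309.
\end{thebibliography}
\end{document}
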